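\documentclass[reqno,a4paper]{article}
\usepackage{a4wide}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{The Chern-Gauss-Bonnet formula for singular non-compact four-manifolds beyond conformal flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\providecommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\triangle}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\divop}{\mathrm{div}}
\newcommand{\dB}{\partial B}
\newcommand{\dashint}{-\!\!\!\!\!\!\int}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
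\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We extend the Chern-Gauss-Bonnet formula of Buzano and Nguyen to conformal metrics on open subsets of an arbitrary closed four-manifold. We assume neither conformal flatness nor that there are finitely many ends. The curvature hypotheses are that the negative part of the $Q$ curvature is integrable and that the negative part of the scalar curvature lies in weak $L^2$. These two conditions turn out to characterise normal metrics. We also show that the formula has no extension to arbitrary ends: $\RR^4$ carries a complete metric with non-negative scalar curvature, square integrable curvature tensor and finite total $Q$ curvature for which even the Cohn-Vossen inequality fails.
\end{abstract}

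\section{Introduction}\label{sect.intro}

The Gauss-Bonnet theorem has a satisfactory counterpart on complete surfaces whose Gauss curvature $K_g$ has integrable negative part. By the work of Cohn-Vossen \cite{CV}, Huber \cite{H} and Finn \cite{F}, such a surface is conformal to a closed surface with finitely many punctures, $K_g$ is integrable, and the deficit
\begin{equation*}
\chi(M)-\frac{1}{2\pi}\int_M K_g\,dV_g
\end{equation*}
is a sum of isoperimetric ratios, one for each end. In particular it is non-negative, which is the Cohn-Vossen inequality.

In dimension four, the role of $K_g$ is played by the $Q$ curvature
\begin{equation*}
Q_g:=-\tfrac{1}{12}\big(\Lap_g\R_g-\R_g^2+3\abs{\Rc_g}_g^2\big).
\end{equation*}
On a closed manifold $X$, the Chern-Gauss-Bonnet formula reads
\begin{equation}\label{eq.CGB}
32\pi^2\chi(X)=\int_X\big(\abs{W_g}_g^2+8Q_g\big)dV_g,
\end{equation}
where $W_g$ is the Weyl tensor. The measure $\abs{W_g}_g^2\,dV_g$ is conformally invariant. If $g=e^{2w}g_0$, and the subscript $0$ refers to $g_0$, then
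\begin{equation}\label{eq.Paneitz}
P_0w+2Q_0=2Q_ge^{4w},\qquad P_0w:=\Lap_0^2w+\divop_0(T\nabla w),\qquad T:=2\Rc_0-\tfrac23\R_0\,g_0,
\end{equation}
with $P_0$ the Paneitz operator.

Chang-Qing-Yang \cite{CQY1,CQY2} expressed the deficit in \eqref{eq.CGB} by isoperimetric ratios for manifolds with finitely many conformally flat ends. Buzano-Nguyen \cite[Theorem 1.6]{BN1} allowed in addition finitely many conformally flat singular points (see \cite{BN2} for higher dimensions). Both results assume that $Q_g\in L^1$, and that $\R_g\geq0$ near the ends and singular points.

These hypotheses have since been studied separately. We write $f^-=\max\{-f,0\}$. For conformal metrics on $\RR^4$, Wang-Wang \cite{WW} replaced the sign of $\R_g$ by $\R_g^-\in L^2$, and Li-Wei-Xu \cite{LWX} kept the sign but required only $Q_g^-\in L^1$. Also on Euclidean space, Li \cite{L1,L2} characterised the so-called normal metrics among those with $Q_g\in L^1$, in terms of integrals over large Euclidean balls and spheres. On a curved background, Chern-Gauss-Bonnet formulas are known for singularities of a prescribed conical form \cite{FM}, and for ends with $\R_g\in L^2$, which are Euclidean at large scales \cite{LW}. Finally, a complete conformal metric on a domain in a closed four-manifold is known to omit only finitely many points if $\Rc_g\in L^2$ \cite{CH,CL}, or if $\R_g\geq0$ and $Q_g^-\in L^1$. The latter result, due to Ma-Qing \cite[Theorem 1.5]{MQ}, is together with \cite{BN1} the closest to ours.

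In this article we prove the formula on an arbitrary background, and we determine the exact curvature conditions for normality. They are
\begin{equation}\label{eq.Qminus}
\int_M Q_g^-\,dV_g<\infty
\end{equation}
and
\begin{equation}\label{eq.weakR}
\sup_{\lambda>0}\;\lambda^2\,\vol_g\big(\{\R_g<-\lambda\}\big)<\infty.
\end{equation}
The second condition says that $\R_g^-$ lies in the weak Lebesgue space $L^{2,\infty}(M,g)$. It is intrinsic and scale invariant, and it follows from $\R_g^-\in L^2$. We begin with the model case, in which the result is already new.

\begin{thm}[The formula for singular metrics conformal to $\RR^4$]\label{thm.R4}
Let $g=e^{2w}\abs{dx}^2$ be a metric on $\RR^4\setminus\{0\}$, complete at infinity and of finite volume near the origin. If \eqref{eq.Qminus} and \eqref{eq.weakR} hold, then $Q_g$ is integrable and
\begin{equation*}
\chi(\RR^4)-\frac{1}{4\pi^2}\int_{\RR^4}Q_g\,dV_g=\nu-\mu,
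\end{equation*}
where $\nu$ and $1+\mu$ are the limits of $\frac{\vol_g(\dB_r)^{4/3}}{4(2\pi^2)^{1/3}\vol_g(B_r)}$ as $r\to\infty$ and $r\to0$, respectively.
\end{thm}

\begin{exam}
The cone with $w=(\kappa-1)\log\abs{x}$, $\kappa>0$, has $Q_g=0$, $\nu=\kappa$ and $\mu=\kappa-1$. At distance $s$ from the vertex, $\R_g=6(\kappa^{-2}-1)s^{-2}$. Thus \eqref{eq.weakR} holds for all $\kappa$, whereas both $\R_g\geq0$ and $\R_g^-\in L^2$ exclude the branch points $\kappa>1$.

No exponent other than $2$ can be used. The metrics with $w=\abs{x}^2$ and $w=-\abs{x}^{-2}$ have $Q_g=0$. The first, taken from \cite{BN1}, has $\R_g\in L^p$ for all $p>2$, but $\nu=\infty$. The second has $\R_g\in L^p$ for $1\leq p<2$, but $\mu=\infty$.
\end{exam}

The general setting is as follows.

\begin{defn}\label{def.manifold}
Let $(X,g_0)$ be a closed connected Riemannian four-manifold, $M\subset X$ a non-empty connected open set and $\Sigma\subset M$ a finite set. Put $S:=X\setminus M$ and $\Omega:=M\setminus\Sigma$, and let $g=e^{2w}g_0$ with $w\in C^\infty(\Omega)$. We call $(M,g)$ a \emph{conformal domain with singular points} if $g$ has finite volume near $\Sigma$, and if every curve in $\Omega$ of finite $g$-length stays in a compact subset of $M$.

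We call $g$ \emph{normal} if $S$ has measure zero, $w\in L^1(X)$, and the distribution $P_0w$ is a finite signed measure on $X$.
\end{defn}

A priori, $S$ is an arbitrary closed set. Normality is the global form of the representation of $w$ by a logarithmic potential, on which \cite{F,CQY1,BN1} are based. Our main result is the following. In it, $B_r(p)$ denotes a geodesic ball of $g_0$, and $r_0>0$ is small and fixed.

\begin{thm}[Chern-Gauss-Bonnet formula for conformal domains]\label{thm.main}
Let $(M,g)$ be a conformal domain with singular points. Then $g$ is normal if and only if \eqref{eq.Qminus} and \eqref{eq.weakR} hold. In this case $S$ is finite, $Q_g$ is integrable, the limits
\begin{equation*}
\nu_p:=\lim_{r\to0}\frac{\vol_g(\dB_r(p))^{4/3}}{4(2\pi^2)^{1/3}\vol_g(B_{r_0}(p)\setminus B_r(p))},\qquad
\mu_q:=\lim_{r\to0}\frac{\vol_g(\dB_r(q))^{4/3}}{4(2\pi^2)^{1/3}\vol_g(B_r(q))}-1
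\end{equation*}
exist and are finite for all $p\in S$ and $q\in\Sigma$, and
\begin{equation}\label{eq.main}
\chi(M)-\frac{1}{32\pi^2}\int_M\big(\abs{W_g}_g^2+8Q_g\big)dV_g=\sum_{p\in S}\nu_p-\sum_{q\in\Sigma}\mu_q.
\end{equation}
\end{thm}

\begin{rem}
An inversion closes up a conformally flat end by one smooth point, so Theorem \ref{thm.main} contains \cite[Theorem 1.6]{BN1}. It also weakens the condition $\R_g\geq0$ in the finiteness theorem of \cite{MQ} to \eqref{eq.weakR}. Neither hypothesis alone forces $S$ to be finite. Indeed, $\mathbb{H}^2\times\Sph^2$ has $\R_g=0$ and is conformal to $\Sph^4\setminus\Sph^1$, while $\mathbb{H}^3\times\Sph^1$ has $Q_g=0$ and is conformal to $\Sph^4\setminus\Sph^2$.
\end{rem}

The remaining structural assumption is that the conformal class extends to a closed manifold. One would like to drop it and ask only for finite topology and convergence of the integrals. Some support for this comes from recent work of Li \cite{L3}, who bounds $\int Q_g\,dV_g$ sharply on all complete non-compact four-manifolds with $\R_g\geq0$ and $Q_g\geq0$. Our second result shows that it is impossible, even on $\RR^4$ and under the curvature hypotheses of \cite{BN1}.

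\begin{thm}[Failure of the formula for general ends]\label{thm.counter}
There is a smooth complete metric $g$ on $\RR^4$ with bounded curvature, $\R_g\geq0$ and $\int\big(\abs{\Rm_g}_g^2+\abs{Q_g}\big)dV_g<\infty$, such that
\begin{equation*}
\chi(\RR^4)-\frac{1}{32\pi^2}\int_{\RR^4}\big(\abs{W_g}_g^2+8Q_g\big)dV_g=-1.
\end{equation*}
\end{thm}

As the deficit is negative, no isoperimetric ratio can account for it. The end of this example is collapsed. We leave open whether an intrinsic non-collapsing condition could replace the smooth compactification in Theorem \ref{thm.main}.

The article is organised as follows. In Section \ref{sect.normal}, we show that normal metrics satisfy all the assertions of Theorem \ref{thm.main}, including \eqref{eq.weakR}. In Section \ref{sect.scalar}, we derive a Hardy inequality from \eqref{eq.weakR} and deduce that $S$ has capacity zero. Section \ref{sect.removal} contains the main step, which shows that $P_0w$ extends across $S$ as a measure. When $\R_g\geq0$, the function $\Lap w$ is bounded from above, and this makes potential theory applicable. In our setting such a bound is not given. We obtain it, after a correction of $w$, from a Liouville type lemma that uses completeness. Theorem \ref{thm.counter} is proved in Section \ref{sect.counter}.

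In Sections \ref{sect.normal}--\ref{sect.removal}, all operators, norms, distances and measures without subscript refer to $g_0$, and $\abs{E}$ is the $g_0$-volume of $E$. We use standard facts on Sobolev spaces, Lorentz spaces and Riesz potentials as in \cite{Z}.

\section{Normal Metrics}\label{sect.normal}

Let $G$ be the Green's function of $\Lap^2$ on $X$. It is smooth off the diagonal, and for $d=d(x,y)$ small,
\begin{equation}\label{eq.Green}
G(x,y)=\frac{1}{8\pi^2}\log\frac1d+\Xi(x,y),\qquad \abs{\Xi}+\abs{\nabla_x\Xi}+d\,\abs{\Lap_x\Xi}\leq C.
\end{equation}
This is the usual parametrix estimate: in normal coordinates one finds $\Lap_x^2\log d=-8\pi^2\delta_y+O(d^{-2})$, so that $\Lap_x^2\Xi=O(d^{-2})$. In particular,
\begin{equation}\label{eq.Green2}
G\geq-C,\qquad \abs{\nabla_xG}\leq Cd^{-1},\qquad \abs{\Lap_xG}\leq Cd^{-2}\qquad\text{on }X\times X.
\end{equation}

In this section $g$ is normal. Finite measures belong to $W^{-1,s}(X)$ for $1<s<\frac43$, so elliptic regularity gives $w\in W^{3,s}(X)$ and hence $\divop(T\nabla w)\in L^1(X)$. Therefore $m:=\Lap^2w$ is a finite measure with the same singular part as $P_0w$. It has a smooth density on $\Omega$, where
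\begin{equation}\label{eq.rep}
w(x)=\mathrm{const}+\int_XG(x,y)\,dm(y).
\end{equation}
We use \eqref{eq.rep} to define $w$ on $X\setminus\Omega$, wherever the integral converges.

Fix $p\in X$ and set $\alpha=\alpha_p:=m(\{p\})/8\pi^2$ and $\rho:=d(p,\cdot)$. For small $r$, let
\begin{equation*}
\cA_r:=\{\tfrac r2\leq\rho\leq2r\},\qquad \cA_r^*:=\{\tfrac r4\leq\rho\leq4r\},\qquad \eps_r:=\abs{m}(\cA_r^*),
\end{equation*}
and
\begin{equation*}
u_r(x):=\int_{\cA_r^*}\Big(G(x,y)+\frac{\log r}{8\pi^2}\Big)dm(y),\qquad \ell(r):=r\dashint_{\dB_r(p)}e^w.
\end{equation*}
Note that $\eps_r\to0$ as $r\to0$. The next lemma adapts the averaging estimates of \cite{F,CQY1,BN1} to a curved background.

\begin{lemma}\label{lemma.asymp}
On $\cA_r$ we have $w=-\alpha\log\rho+u_r+h_r$, where
\begin{equation}\label{eq.hr}
\sup_{\cA_r}\big(r\abs{\nabla h_r}+r^2\abs{\Lap h_r}\big)\to0\qquad\text{as }r\to0.
\end{equation}
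Moreover, for each $k\in\RR$ and uniformly in $s\in[\frac r2,2r]$,
\begin{equation}\label{eq.averages}
\dashint_{\dB_s(p)}e^{kw}=(1+o(1))\Big(\frac{\ell(r)}{r}\Big)^k\Big(\frac sr\Big)^{-k\alpha}\qquad\text{as }r\to0.
\end{equation}
\end{lemma}

\begin{proof}
Up to a constant, $h_r$ is the sum of $8\pi^2\alpha\,\Xi(\cdot,p)$ and the potential of the restriction of $m$ to $X\setminus(\cA_r^*\cup\{p\})$. The first summand satisfies \eqref{eq.hr} by \eqref{eq.Green}. For $x\in\cA_r$ and $y\notin\cA_r^*$ we have $d(x,y)\geq\frac14\max\{r,\rho(y)\}$, and therefore
\begin{equation*}
r\abs{\nabla_xG}+r^2\abs{\Lap_xG}\leq C\min\{1,r/\rho(y)\}.
\end{equation*}
Dominated convergence gives \eqref{eq.hr} for the second summand. In particular, $h_r=c_r+o(1)$ on $\cA_r$ for some constants $c_r$.

Next, \eqref{eq.Green} gives $\abs{u_r(x)}\leq C\int_{\cA_r^*}\log(12r/d(x,y))\,d\abs{m}(y)$ on $\cA_r$. The averages of $12r/d(\cdot,y)$ over $\dB_s(p)$ are uniformly bounded, say by $C_1$. Once $\theta:=C\abs{k}\eps_r\leq1$, Jensen's inequality yields
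\begin{equation*}
1\leq\dashint_{\dB_s(p)}e^{\abs{ku_r}}\leq\sup_{y\in\cA_r^*}\dashint_{\dB_s(p)}\Big(\frac{12r}{d(\cdot,y)}\Big)^{\theta}\leq C_1^{\theta}\to1.
\end{equation*}
Hence the left hand side of \eqref{eq.averages} equals $(1+o(1))e^{kc_r}s^{-k\alpha}$. The case $k=1$, $s=r$ identifies $c_r$ and completes the proof.
\end{proof}

By \eqref{eq.averages}, $\ell(s)/\ell(r)=(1+o(1))(s/r)^{1-\alpha}$. In other words, $\ell$ is regularly varying at $0$ with index $1-\alpha$.

\begin{thm}\label{thm.formula}
If $g$ is normal, then $S$ is finite, $Q_g$ is integrable, $\nu_p=\alpha_p-1$ for $p\in S$, $\mu_q=-\alpha_q$ for $q\in\Sigma$, and \eqref{eq.main} holds.
\end{thm}

\begin{proof}
Suppose that $\alpha_p<1$ for some $p\in S$. Then $\ell$ decays like a positive power of $r$, so $\int_0^{r_0}\ell(s)\frac{ds}{s}<\infty$. By Fubini's theorem, $e^w$ is integrable along almost every radial geodesic of $B_{r_0}(p)$. As $\abs{S}=0$, we can choose such a geodesic that meets $M$ and avoids $\Sigma$. Follow it inwards from a point of $M$ until it first reaches $S$. This curve has finite $g$-length and lies in no compact subset of $M$, a contradiction. Thus $\alpha_p\geq1$ for every $p\in S$. Since $m$ is finite, so is $S$.

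Now let $p\in S\cup\Sigma$ and put $V(s):=s\int_{\dB_s(p)}e^{4w}$, so that $g$-volumes of balls and annuli are integrals of $V(s)\frac{ds}{s}$. By \eqref{eq.averages},
\begin{equation*}
V(r)\sim2\pi^2\ell(r)^4,\qquad \vol_g(\dB_r(p))^{4/3}\sim(2\pi^2)^{1/3}V(r).
\end{equation*}
So $V$ is regularly varying with index $4(1-\alpha_p)$. Karamata's theorem \cite[Theorem 1.5.11]{BGT} states that then
\begin{equation*}
\frac{V(r)}{\int_r^{r_0}V(s)\frac{ds}{s}}\to4(\alpha_p-1)\quad\text{if }\alpha_p\geq1,\qquad
\frac{V(r)}{\int_0^{r}V(s)\frac{ds}{s}}\to4(1-\alpha_p)\quad\text{if }\int_0^{r_0}V(s)\frac{ds}{s}<\infty.
\end{equation*}
These are the asserted values of $\nu_p$ and $\mu_q$.

Finally, by \eqref{eq.Paneitz}, $Q_ge^{4w}$ is integrable and
\begin{equation*}
P_0w+2Q_0=2Q_ge^{4w}+8\pi^2\sum_{p\in S\cup\Sigma}\alpha_p\delta_p\qquad\text{on }X.
\end{equation*}
We test this with the constant $1$ and apply \eqref{eq.CGB} to $g_0$. This gives
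\begin{equation*}
\chi(X)=\frac{1}{32\pi^2}\int_M\big(\abs{W_g}_g^2+8Q_g\big)dV_g+\sum_{p\in S\cup\Sigma}\alpha_p,
\end{equation*}
which is \eqref{eq.main} because $\chi(M)=\chi(X)-\#S$.
\end{proof}

To see that \eqref{eq.weakR} is necessary, we use a mixed weak type inequality for the Hardy-Littlewood maximal operator $\cM$. If $v$ is a Muckenhoupt $A_\infty$ weight on $\RR^4$, then
\begin{equation}\label{eq.Sawyer}
\int_{\{\cM f>tv\}}v\,dx\leq\frac{C_v}{t}\int_{\RR^4}\abs{f}\,dx\qquad\text{for all }t>0\text{ and }f\in L^1(\RR^4).
\end{equation}
This is the case $u=1$ of the theorem of Li-Ombrosi-P\'erez \cite{LOP}. We also recall that
\begin{equation}\label{eq.scal}
\tfrac16\R_ge^{2w}=\tfrac16\R_0-\Lap w-\abs{\nabla w}^2.
\end{equation}

\begin{thm}\label{thm.necessary}
Every normal metric satisfies \eqref{eq.weakR}.
\end{thm}

\begin{proof}
On compact subsets of $\Omega$ there is nothing to prove, so we work in normal coordinates near a point $p\in S\cup\Sigma$. Lemma \ref{lemma.asymp}, \eqref{eq.scal} and $\Lap\log\rho=2\rho^{-2}+O(1)$ give
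\begin{equation*}
-\tfrac16\R_ge^{2w}\leq\big(\tfrac32\alpha^2-2\alpha+o(1)\big)\rho^{-2}+\abs{\Lap u_r}+3\abs{\nabla u_r}^2\qquad\text{on }\cA_r.
\end{equation*}
Let $f_r$ be the density of the restriction of $\abs{m}$ to $\cA_r^*$. By \eqref{eq.Green2} and the Cauchy-Schwarz inequality, the last two terms are at most $C\int\abs{x-y}^{-2}f_r(y)\,dy$. Splitting at $\abs{x-y}=t$ bounds this integral by $C(t^2\cM f_r(x)+t^{-2}\eps_r)$ for every $t>0$. Optimising in $t$, we obtain for small $r$
\begin{equation*}
\R_g^-e^{2w}\leq b\,r^{-2}+C(\eps_r\cM f_r)^{1/2}\qquad\text{on }\cA_r,
\end{equation*}
where $b\geq0$ is a constant, and $b=0$ if $\alpha=1$. Hence $\{\R_g<-\lambda\}\cap\cA_r$ is covered by
\begin{equation*}
D_r:=\cA_r\cap\{2b\,r^{-2}>\lambda e^{2w}\}\qquad\text{and}\qquad D_r':=\cA_r\cap\{C\eps_r\cM f_r>\lambda^2e^{4w}\}.
\end{equation*}
We sum their volumes over $r=2^{-j}$, $j\geq j_0$.

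The set $D_r$ is empty if $\alpha=1$. Otherwise, \eqref{eq.averages} with $k=4$ and $k=-2$ gives
\begin{equation*}
\vol_g(D_r)\leq\min\Big\{\int_{\cA_r}e^{4w},\ \Big(\frac{2b}{\lambda r^2}\Big)^3\int_{\cA_r}e^{-2w}\Big\}\leq\frac{C}{\lambda^2}\min\Big\{\big(\lambda\ell(r)^2\big)^2,\big(\lambda\ell(r)^2\big)^{-1}\Big\}.
\end{equation*}
Since $\ell(r/2)/\ell(r)\to2^{\alpha-1}\neq1$, comparison with geometric series bounds the sum of these volumes by $C\lambda^{-2}$.

To treat $D_r'$, define a weight on $\RR^4$ by
\begin{equation*}
\log v(x):=\frac{1}{2\pi^2}\int_{B_{r_1}(p)\setminus\{p\}}\log\frac{1}{\abs{x-y}}\,dm(y).
\end{equation*}
The BMO norm of $\log v$ is at most $C\abs{m}(B_{r_1}(p)\setminus\{p\})$. For small $r_1$, the John-Nirenberg inequality therefore gives $v\in A_2\subset A_\infty$. By \eqref{eq.Green} and \eqref{eq.rep}, $e^{4w}$ is comparable to $r^{-4\alpha}v$ on $\cA_r$, uniformly for small $r$. So \eqref{eq.Sawyer}, with $t$ a constant multiple of $\lambda^2r^{-4\alpha}/\eps_r$, yields $\vol_g(D_r')\leq C\eps_r^2\lambda^{-2}$. As $\sum_j\eps_{2^{-j}}<\infty$, the theorem follows.
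\end{proof}

\section{Scalar Curvature Estimates}\label{sect.scalar}

In this section we assume only \eqref{eq.weakR}. By \eqref{eq.scal},
\begin{equation}\label{eq.F}
\Lap w+\abs{\nabla w}^2\leq F:=\tfrac16\big(\abs{\R_0}+\R_g^-e^{2w}\big).
\end{equation}
Condition \eqref{eq.weakR} is not conformally invariant, so it does not directly bound $F$ in $L^{2,\infty}(X)$. It does give such a bound on each of the sets $E_k:=\{x\in\Omega:k\leq w(x)<k+1\}$. Namely,
\begin{equation}\label{eq.levels}
\abs{E_k\cap\{F>t\}}\leq Ct^{-2}\qquad\text{for all }k\in\mathbb{Z}\text{ and }t>0.
\end{equation}
For $t\leq\sup\abs{\R_0}$ this is trivial. For larger $t$, we have $\R_g<-5te^{-2k-2}$ and $dV_g\geq e^{4k}dV$ on the set in question, so it follows from \eqref{eq.weakR}.

\begin{lemma}[Hardy inequality]\label{lemma.Hardy}
Every Lipschitz function $\varphi$ with compact support in $\Omega$ satisfies
\begin{equation}\label{eq.Hardy}
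\int\big(F+\abs{\nabla w}^2\big)\varphi^2\leq C\norm{\varphi}_{W^{1,2}}^2.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq.F} by $\varphi^2$ and integrating by parts, we get
\begin{equation}\label{eq.Hardy1}
\int\abs{\nabla w}^2\varphi^2\leq2\int F\varphi^2+4\int\abs{\nabla\varphi}^2.
\end{equation}
Choose $\psi\in C_c^\infty((-1,1))$ with $\sum_{k\in\mathbb{Z}}\psi(t-k)^2=1$. For an integer $L\geq1$, put $\varphi_k:=\varphi\,\psi(w/L-k)$. The support of $\varphi_k$ meets at most $2L$ of the sets $E_i$. By \eqref{eq.levels}, the restriction of $F$ to this support has $L^{2,\infty}$ norm at most $C\sqrt L$. H\"older's inequality in Lorentz spaces and the embedding $W^{1,2}(X)\subset L^{4,2}(X)$ now give
\begin{equation*}
\int F\varphi^2=\sum_k\int F\varphi_k^2\leq C\sqrt L\sum_k\norm{\varphi_k}_{W^{1,2}}^2\leq C\sqrt L\,\norm{\varphi}_{W^{1,2}}^2+CL^{-3/2}\int\abs{\nabla w}^2\varphi^2,
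\end{equation*}
with $C$ independent of $L$. We insert this into \eqref{eq.Hardy1} and absorb the last term by taking $L$ large.
\end{proof}

Completeness will enter through the following cut-off functions. If $\xi\in C^\infty(M)$ and $e^{2\xi}g_0$ is complete, then truncating its distance function gives Lipschitz functions $\Theta_j$ with compact support in $M$ such that
\begin{equation}\label{eq.Theta}
0\leq\Theta_j\leq1,\qquad \Theta_j\to1\text{ on }M,\qquad \abs{\nabla\Theta_j}\leq e^{\xi}/j.
\end{equation}
We also note that $w$ can be changed in a small neighbourhood of $\Sigma$ so as to become smooth on $M$. The resulting metric is complete, and \eqref{eq.Qminus} and \eqref{eq.weakR} are both preserved.

The next lemma says that $S\cup\Sigma$ has capacity zero. For $\R_g\geq0$, results of this type go back to Schoen-Yau \cite{SY}.

\begin{lemma}\label{lemma.cap}
We have $\abs{S}=0$. Moreover, there are Lipschitz functions $0\leq\phi_k\leq1$ with compact support in $\Omega$ which converge to $1$ in $W^{1,2}(X)$ and almost everywhere.
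\end{lemma}

\begin{proof}
Points have capacity zero, so by the preceding remark we may assume $\Sigma=\emptyset$. Take $\Theta_j$ as in \eqref{eq.Theta} with $\xi=w$. By \eqref{eq.F}, $u:=e^w$ satisfies $\Lap u\leq Fu$. Testing with $\Theta_j^2(e^k-u)^+$ and using Young's inequality, we find
\begin{equation*}
\int_{\{w<k\}}\Theta_j^2\abs{\nabla u}^2\leq2e^k\int_{\{w<k\}}Fu+4e^{2k}\int_{\{w<k\}}\abs{\nabla\Theta_j}^2.
\end{equation*}
Also, \eqref{eq.levels} implies $\int_{E_i}F\leq C\abs{E_i}^{1/2}$. Choose $j=j(k)\geq e^{2k}$ and put $\phi_k:=\Theta_j(1-e^{-k}u)^+$. Then
\begin{equation*}
\int\abs{\nabla\phi_k}^2\leq C\sum_{i<k}e^{i-k}\abs{E_i}^{1/2}+Ce^{-2k}.
\end{equation*}
This tends to zero as $k\to\infty$, because $\sum_i\abs{E_i}\leq\abs{X}$. As $\phi_k$ converges boundedly to the characteristic function of $M$, that function lies in $W^{1,2}(X)$ and has vanishing gradient. Since $X$ is connected, it equals $1$ almost everywhere.
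\end{proof}

\begin{cor}\label{cor.est}
We have $w\in W^{1,2}(X)$, and the distribution $\Lap w$ on $X$ is an integrable function. Moreover, for all small balls $B_r\subset X$ and all $t\geq2$,
\begin{equation}\label{eq.Morrey}
\int_{B_r}\abs{\nabla w}^2\leq Cr^2,\qquad\abs{\{F>t\}}\leq C\,t^{-2}\log t.
\end{equation}
\end{cor}

\begin{proof}
Applying \eqref{eq.Hardy} to $\varphi\phi_k$ and letting $k\to\infty$, we extend it to all Lipschitz functions $\varphi$ on $X$. The choice $\varphi=1$ shows that $F$ and $\abs{\nabla w}^2$ are integrable. A cut-off function for $B_r$ gives the first estimate in \eqref{eq.Morrey}.

If $v$ is bounded and locally Lipschitz on $\Omega$ with $\nabla v\in L^2$, then $\phi_kv$ converges in $W^{1,2}(X)$, so $v\in W^{1,2}(X)$. We apply this to the truncations of $w$ and use the Poincar\'e inequality to conclude that $w\in W^{1,2}(X)$. Next, $F-\Lap w\geq0$ on $\Omega$ and
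\begin{equation*}
\int\phi_k(F-\Lap w)\leq\int F+\norm{\nabla w}_{L^2}\norm{\nabla\phi_k}_{L^2},
\end{equation*}
so $\Lap w\in L^1(\Omega)$. Integrating by parts against $\zeta\phi_k$ and letting $k\to\infty$ gives $\int\zeta\Lap w=-\int\nabla\zeta\cdot\nabla w$ for all $\zeta\in C^\infty(X)$.

By the first estimate in \eqref{eq.Morrey} and the Poincar\'e inequality, $w$ has bounded mean oscillation. The John-Nirenberg inequality gives $\abs{\{\abs{w}>C\log t\}}\leq Ct^{-2}$. The rest of $\Omega$ is covered by $O(\log t)$ of the sets $E_k$, and \eqref{eq.levels} yields the second estimate.
\end{proof}

\section{Removal of the Singular Set}\label{sect.removal}

We begin with the Liouville type lemma announced in the introduction. Cut-off functions depending on the conformal factor were already used in \cite{CQY2,MQ}. Ours also depend on its Laplacian, and this allows us to work with a bound $H$ that is not square integrable.

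\begin{lemma}\label{lemma.Liouville}
Let $\xi\in C^\infty(M)$ be such that $e^{2\xi}g_0$ is complete, and put $\sigma:=\Lap\xi$. Suppose that $\Lap\sigma\geq0$ outside a non-empty compact set $K\subset M$, and that
\begin{equation}\label{eq.H}
\sigma+\tfrac12\abs{\nabla\xi}^2\leq H\qquad\text{for a function }H\geq e\text{ with}\quad\int_M\frac{H^2}{\log^3H}<\infty.
\end{equation}
Then $\sigma\leq c:=\max\{1,\max_K\sigma\}$ on $M$.
\end{lemma}

\begin{proof}
Fix a smooth non-increasing function $\eta$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. Since $-\eta'$ is non-negative with bounded second derivative, we have $(\eta'')^2\leq C\abs{\eta'}$. Let $L\geq1$. For $s>c$ and $t\in\RR$, define
\begin{equation*}
\Lambda(s):=L+\tfrac1{16}\log s,\qquad a(s):=c^{-1/2}-s^{-1/2},
\end{equation*}
\begin{equation*}
\Psi(s,t):=a(s)\,\eta\Big(\frac{t}{\Lambda(s)}\Big),\qquad\Gamma(s,t):=\int_c^s\Psi_t(\tau,t)\,d\tau,
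\end{equation*}
and set $\Psi=\Gamma=0$ for $s\leq c$. Both functions are locally Lipschitz. We have $0\leq a\leq1$ and $\abs{\Gamma}\leq C\abs{s}$. As $\Lambda$ is increasing and $t>0$ wherever $\eta'(t/\Lambda)\neq0$,
\begin{equation}\label{eq.Psis}
\Psi_s\geq\tfrac12s^{-3/2}\eta(t/\Lambda)\geq\tfrac12s^{-3/2}\Psi^2\qquad\text{for }s>c.
\end{equation}
From now on, $\Psi$, $\Gamma$ and their partial derivatives are evaluated at $(s,t)=(\sigma,\xi)$. Constants do not depend on $L$.

Take $\Theta=\Theta_j$ as in \eqref{eq.Theta}. As $\Psi=0$ on $K$, we have $\int\Theta^2\Psi\Lap\sigma\geq0$. We integrate by parts, substitute $\Psi_t\nabla\sigma=\nabla\Gamma-\Gamma_t\nabla\xi$, and integrate by parts once more. The result is
\begin{equation}\label{eq.key}
\int\Theta^2\Psi_s\abs{\nabla\sigma}^2\leq\int\Theta^2\big(\Gamma\sigma+\Gamma_t\abs{\nabla\xi}^2\big)+2\int\Theta\big(\Gamma\nabla\xi-\Psi\nabla\sigma\big)\cdot\nabla\Theta.
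\end{equation}

Consider the last integral first. Its integrand vanishes unless $\sigma>c$ and $\xi\leq2\Lambda(\sigma)$. At such points $\sigma\leq H$ and $\abs{\nabla\xi}^2\leq2H$, and therefore
\begin{equation*}
\abs{\nabla\Theta}\leq e^{\xi}/j\leq e^{2L}H^{1/8}/j.
\end{equation*}
By \eqref{eq.Psis}, we have $2\Theta\Psi\abs{\nabla\sigma}\abs{\nabla\Theta}\leq\frac12\Theta^2\Psi_s\abs{\nabla\sigma}^2+4\sigma^{3/2}\abs{\nabla\Theta}^2$. So the last term of \eqref{eq.key} is at most
\begin{equation}\label{eq.error}
\frac12\int\Theta^2\Psi_s\abs{\nabla\sigma}^2+\frac{Ce^{4L}}{j}\int H^{7/4},
\end{equation}
and $H^{7/4}$ is integrable by \eqref{eq.H}.

For the other term, at a point with $\sigma>c$ we write
\begin{equation*}
\Gamma\sigma+\Gamma_t\abs{\nabla\xi}^2=\int_c^\sigma a(\tau)\Big[-\frac{\abs{\eta'}}{\Lambda(\tau)}\,\sigma+\frac{\eta''}{\Lambda(\tau)^2}\abs{\nabla\xi}^2\Big]d\tau,
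\end{equation*}
where $\eta'$ and $\eta''$ are evaluated at $\xi/\Lambda(\tau)$. The bracket is at most $CHL^{-2}$. By Young's inequality and $(\eta'')^2\leq C\abs{\eta'}$, it is also at most $CH^2\sigma^{-1}\Lambda(\tau)^{-3}$. We use the first bound for $\tau\leq\sqrt H$ and the second for $\tau>\sqrt H$. This gives
\begin{equation}\label{eq.mainterm}
\Gamma\sigma+\Gamma_t\abs{\nabla\xi}^2\leq C\,\frac{H^{3/2}}{L^2}+C\,\frac{H^2}{(L+\log H)^3}.
\end{equation}

Insert \eqref{eq.error} and \eqref{eq.mainterm} into \eqref{eq.key} and let $j\to\infty$. With \eqref{eq.Psis}, we obtain
\begin{equation*}
\int_{\{\sigma>c\}}\sigma^{-3/2}\,\eta\Big(\frac{\xi}{\Lambda(\sigma)}\Big)\abs{\nabla\sigma}^2\leq C\int_M\Big(\frac{H^{3/2}}{L^2}+\frac{H^2}{(L+\log H)^3}\Big).
\end{equation*}
As $L\to\infty$, the right hand side tends to zero by dominated convergence, while the factor $\eta$ tends to $1$ pointwise. By Fatou's lemma, $\nabla\sigma=0$ on $\{\sigma>c\}$. So $(\sigma-c)^+$ is constant on the connected set $M$. As it vanishes on $K$, it is zero.
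\end{proof}

\begin{thm}\label{thm.removal}
A conformal domain with singular points that satisfies \eqref{eq.Qminus} and \eqref{eq.weakR} is normal.
\end{thm}

\begin{proof}
By Section \ref{sect.scalar}, $\abs{S}=0$ and $w\in W^{1,2}(X)$. It remains to show that $P_0w$ is a finite measure near $S$ and near $\Sigma$.

For the first claim, we may assume $\Sigma=\emptyset$ by changing $w$ near $\Sigma$. Using \eqref{eq.Qminus}, choose a positive function $f\in C^\infty(M)\cap L^1$ with $f\geq2Q_g^-e^{4w}+2\abs{Q_0}$. Choose also $0\leq\beta\in C_c^\infty(M)$ with $\int\beta=\int f$. Let
\begin{equation*}
y_1(x):=\int_XG(x,\cdot)(f-\beta),
\end{equation*}
and let $y_2\in W^{3,2}(X)$ solve $\Lap^2y_2=\divop(T\nabla w)$, which is possible as $\nabla w\in L^2$. Both functions are smooth on $M$. By \eqref{eq.Green2}, $y_1$ is bounded from below, and
\begin{equation*}
\abs{\Lap y_1}+\abs{\nabla y_1}^2\leq C\int_Xd(\cdot,z)^{-2}(f+\beta)(z)\,dV(z)\in L^{2,\infty}(X).
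\end{equation*}
By the Sobolev embedding, $y_2$ is bounded and $\nabla y_2,\Lap y_2\in L^4$.

Put $y:=y_1+y_2$ and $\xi:=w+y$. Then $\xi\geq w-C$, so $e^{2\xi}g_0$ is complete. As distributions on $X$,
\begin{equation}\label{eq.xi}
\Lap^2\xi=P_0w+f-\beta,
\end{equation}
and by \eqref{eq.Paneitz} this gives $\Lap^2\xi\geq-\beta$ on $M$. Furthermore, by \eqref{eq.F},
\begin{equation*}
\Lap\xi+\tfrac12\abs{\nabla\xi}^2\leq H:=e+F+\abs{\Lap y}+\abs{\nabla y}^2.
\end{equation*}
Corollary \ref{cor.est} shows that $\abs{\{H>2^k\}}\leq Ck4^{-k}$ for $k\geq1$. Hence $\int H^2\log^{-3}H\leq C\sum_kk^{-2}<\infty$. Lemma \ref{lemma.Liouville} applies with $K=\mathrm{supp}\,\beta$, and so
\begin{equation*}
\tau:=c-\Lap\xi\geq0,\qquad-\Lap\tau\geq-\beta\qquad\text{on }M.
\end{equation*}
By Corollary \ref{cor.est}, $\tau$ is integrable and represents the distribution $c-\Lap\xi$ on $X$.

We now extend the inequality $-\Lap\tau\geq-\beta$ across $S$ by the classical argument for sets of capacity zero. Let $n>\max_K\tau$. Let $\gamma_n$ be smooth, concave and non-decreasing, equal to the identity on $[0,n]$ and constant on $[n+1,\infty)$. Then $v:=\gamma_n(\tau)$ takes values in $[0,n+1]$ and satisfies $-\Lap v\geq-\beta$ on $M$. Testing with $\phi_k^2(n+1-v)$, where $\phi_k$ is from Lemma \ref{lemma.cap}, shows that $\nabla v\in L^2$. Thus $v\in W^{1,2}(X)$. Testing with $\zeta\phi_k$, where $0\leq\zeta\in C^\infty(X)$, and letting $k\to\infty$ then gives $-\int v\Lap\zeta\geq-\int\beta\zeta$. As $n\to\infty$, the same follows for $\tau$. So $\Lap^2\xi+\beta$ is a non-negative distribution on $X$, and therefore a finite measure. By \eqref{eq.xi}, $P_0w$ is a finite measure as well.

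For the second claim, let $q\in\Sigma$. Choose smooth functions $0\leq\vartheta_r\leq1$ supported in $B_{2r}(q)$, equal to $1$ on $B_r(q)$, and with $\abs{\nabla^i\vartheta_r}\leq Cr^{-i}$ for $i\leq3$. By \eqref{eq.Morrey}, $\int_{B_{2r}(q)}\abs{\nabla w}\leq Cr^3$. So for every $\zeta\in C^\infty(X)$,
\begin{equation}\label{eq.point}
\limsup_{r\to0}\abs{\langle P_0w,\zeta\vartheta_r\rangle}=\limsup_{r\to0}\Big|\int\nabla w\cdot\big(\nabla\Lap(\zeta\vartheta_r)+T\nabla(\zeta\vartheta_r)\big)\Big|\leq C\abs{\zeta(q)}.
\end{equation}
In particular, $\int(\vartheta_{r_0}-\vartheta_r)P_0w$ stays bounded as $r\to0$. The negative part of the function $P_0w$ is integrable by \eqref{eq.Paneitz} and \eqref{eq.Qminus}. Fatou's lemma thus shows that $P_0w$ is integrable on a punctured ball around $q$. For $\zeta$ supported in this ball, we split $\zeta=\zeta\vartheta_r+\zeta(1-\vartheta_r)$ and deduce from \eqref{eq.point} that $\abs{\langle P_0w,\zeta\rangle}\leq C\sup\abs{\zeta}$. Hence $P_0w$ is a finite measure near $q$.
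\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.R4}]
Theorem \ref{thm.main} is the combination of Theorems \ref{thm.formula}, \ref{thm.necessary} and \ref{thm.removal}. Theorem \ref{thm.R4} is the case $X=\Sph^4$, $S=\{\infty\}$, $\Sigma=\{0\}$. Including the fixed inner ball in the denominator of $\nu$ does not change the limit. This is clear if the volume is infinite. If it is finite, then $\nu_\infty=0$, and the larger denominator gives the limit zero too.
\end{proof}

\section{Ends without a Conformal Compactification}\label{sect.counter}

We now prove Theorem \ref{thm.counter}. The metric is built along an exhaustion of $\RR^4$ by compact sets of Euler characteristic $2$, namely the complements of nested tubes in $\Sph^4$. Exhaustions of Euclidean space by means of tubes, and the relation between collapsing and characteristic numbers, go back to Gromov \cite{G} and Cheeger-Gromov \cite{CG}. The point here is to keep the scalar curvature non-negative.

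We write $\Sph^1=\RR/2\pi\mathbb{Z}$, and $\Sph^k(r)$ for the round sphere of radius $r$. Let $x$, $y$, $z$ be angular coordinates on the three factors of $\Sph^1\times D^2\times\Sph^1$. Fix a small open ball $B\subset D^2\times\Sph^1$ around the point $(0,0)$, contained in $\{\abs{z}<\frac12\}$, and put
\begin{equation*}
Z:=\Sph^1\times\big((D^2\times\Sph^1)\setminus B\big).
\end{equation*}

\begin{lemma}\label{lemma.block}
There are $b_0,\rho_0,\delta_0,C>0$ such that for each $0<\delta\leq\delta_0$, the manifold $Z$ carries a metric $g_\delta$ with
\begin{equation*}
\R\geq0,\qquad\abs{\Rm}\leq C,\qquad\int_Z\big(\abs{\Rm}^2+\abs{\Lap\R}\big)dV\leq C\delta.
\end{equation*}
Its two boundary components are at distance at least $1$ and have product collars. They are $\Sph^1(\delta)\times\Sph^2(\rho_0)$ and the flat torus with metric $b_0^2(dx^2+dy^2+dz^2)$.
\end{lemma}

\begin{proof}
Let $(s,y)$ be polar coordinates on $\RR^2$. On $\Sph^1\times\RR^2\times\Sph^1$, the metric
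\begin{equation*}
a(s)^2dx^2+ds^2+b(s)^2dy^2+b_0^2dz^2\qquad\text{has}\qquad\R=-\frac{2b''}{b}-\frac{2(ba')'}{ab}.
\end{equation*}
Choose $b$ smooth and concave, with $b(s)=\sin s$ for $s\leq1$ and $b$ equal to a constant $b_0>0$ for $s\geq2$. Take a non-zero function $\psi\in C_c^\infty((\frac12,1))$ with $0\leq\psi\leq b$. Define $f\geq1$ by $f(0)=1$ and $bf'=\int_0^s\psi$. Then $f=1$ on $[0,\frac12]$, and $f$ is affine with positive slope on $[2,\infty)$. Let $\Phi$ be smooth and concave, with $\Phi(t)=t$ for $t\leq b_0/2$ and $\Phi(t)=b_0$ for $t\geq2b_0$. We set
\begin{equation*}
a:=\Phi(\delta f),\qquad0<\delta\leq\delta_0:=b_0/(2f(2)).
\end{equation*}

For $s\leq2$ we have $a=\delta f$, so $\R=-2b''/b-2\psi/(bf)$. This is non-negative, since $-b''/b=1$ on the support of $\psi$. For $s\geq2$ we have $\R=-2a''/a\geq0$. In this range the metric is flat, except on an $s$-interval of length $O(\delta^{-1})$. There $a$ is comparable to $1$ and $a^{(i)}=O(\delta^i)$, so the interval contributes $O(\delta^3)$ to the integral. Beyond it, $a=b=b_0$, and we cut the manifold off in this product region.

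For $s<\frac12$, the metric is $\delta^2dx^2+h$, where the three-dimensional metric $h$ does not depend on $\delta$ and has scalar curvature $2$. By the connected sum construction of Gromov-Lawson \cite{GL}, we can remove a small ball around the point $s=z=0$ and modify $h$ nearby, keeping the scalar curvature positive, so that the new boundary has a product collar with cross-section $\Sph^2(\rho_0)$. We fix such a modification, independently of $\delta$. On $\{s\leq2\}$, including the modified part, the local geometry is then independent of $\delta$ and the volume is proportional to $\delta$. This region contributes $O(\delta)$ to the integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.counter}]
Put $\delta_i:=2^{-i}\delta_0$. Take $(Z,g_{\delta_i})$ with coordinates $(x,y,z)$, and $(Z,g_{\delta_{i+1}})$ with coordinates $(x',y',z')$. Glue them along their boundary tori by the isometry
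\begin{equation*}
(x',y',z')=(y,z,x),
\end{equation*}
and call the result $N_i$. Its boundary components are $\Sph^1(\delta_i)\times\Sph^2(\rho_0)$ and $\Sph^1(\delta_{i+1})\times\Sph^2(\rho_0)$. Let $M_0:=D^2\times\Sph^2(\rho_0)$, where the disc has non-negative curvature and a product collar with boundary $\Sph^1(\delta_1)$. Gluing by the identity of $\Sph^1\times\Sph^2$, we define
\begin{equation*}
M_i:=M_0\cup N_1\cup\dots\cup N_i,\qquad M:=\bigcup_iM_i.
\end{equation*}
All collars are products, so $M$ carries a smooth metric $g$. By Lemma \ref{lemma.block}, $g$ is complete, has bounded curvature and satisfies $\R_g\geq0$. Since $\sum_i\delta_i<\infty$, both $\abs{\Rm_g}_g^2$ and $Q_g$ are integrable.

Next we determine the topology. The manifold $N_i$ arises from
\begin{equation*}
\Sph^1_x\times\big((D^2_y\times\Sph^1_z)\cup(\Sph^1_y\times D^2_z)\big)=\Sph^1_x\times\Sph^3
\end{equation*}
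by removing two tubes. Removing the first, $\Sph^1_x\times B$, leaves $U:=\Sph^1_x\times D^3$. The second is a neighbourhood of a $y$-circle. Its closure lies in the open set $\{\abs{x}<1\}\times\mathrm{int}\,D^3\cong\RR^4$, and hence in the interior of a smooth closed four-ball $\mathcal{D}\subset\mathrm{int}\,U$.

Every diffeomorphism of $\Sph^2$ extends over $D^3$. So attaching a copy of $U$ to the second boundary component of $N_i$, by the gluing map used above, simply fills in the second tube. As $M_0\cup U\cong\Sph^4$, induction gives $M_i\cup U\cong\Sph^4$ for all $i$. In particular,
\begin{equation}\label{eq.chi2}
\chi(M_i)=\chi(\Sph^4)-\chi(\Sph^1\times D^3)+\chi(\Sph^1\times\Sph^2)=2.
\end{equation}
In this four-sphere, the ball $\mathcal{D}$ contains the attached copy of $U$ and is disjoint from $M_{i-1}$. By the disc theorem \cite{P}, its complement is diffeomorphic to $\RR^4$. Thus every compact subset of $M$ lies in an open subset diffeomorphic to $\RR^4$. By the Brown-Stallings theorem (see \cite{Mi}), this property implies that $M$ is diffeomorphic to $\RR^4$.

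Finally, the double of $M_i$ is a smooth closed Riemannian manifold of Euler characteristic $2\chi(M_i)$. By \eqref{eq.CGB} and \eqref{eq.chi2},
\begin{equation*}
\frac{1}{32\pi^2}\int_{M_i}\big(\abs{W_g}_g^2+8Q_g\big)dV_g=2.
\end{equation*}
Letting $i\to\infty$ and using $\chi(\RR^4)=1$ completes the proof.
\end{proof}

\end{document}
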